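\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\B{\mathbb{B}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\sL{\mathscr{L}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title{\bf Set-Valued Martingales and the Exact Regret of\\ Thompson Sampling in Convex Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case Bayesian regret of Thompson sampling for bounded Lipschitz convex losses in every fixed dimension $d\geq2$. In dimension one, the regret after $n$ rounds is known to be of order $\sqrt n$ up to logarithms. In higher dimensions its growth in $n$ was open. We prove that the order is $n^{(d+1)/(d+3)}$, with no logarithmic factor, and we find the exact dependence on the radius of the domain. Thompson sampling is therefore polynomially suboptimal already in the plane, and this persists for a single prior that does not depend on $n$. The posterior mean can be regarded as the support function of a set-valued martingale. In these terms, one step of the proof resembles a principle of Ararat and Ma, by which conditional expectation preserves the vertices of a random convex set only when their normal cones are deterministic.
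\end{abstract}

\noindent{\bf Keywords.} Thompson sampling, bandit convex optimization, set-valued martingale, support function, normal cone, random polytope.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 62L05, 60G48, 60D05, 52A27.

\section{Introduction}

In bandit convex optimization, a learner minimizes an unknown convex function on a subset of $\R^d$ from one noisy evaluation per round. The monograph \cite{Lbook} gives the history of the subject. It is known that a regret of order $\sqrt n$ after $n$ rounds can be achieved, up to logarithms and a polynomial in $d$ \cite{BDKP,BE,L20}. These results are proved in a Bayesian setting, with exploration rules designed for the purpose.

The oldest and simplest Bayesian rule is \emph{Thompson sampling} \cite{T}: draw a loss function from the posterior and play its minimizer. With finitely many actions, its worst-case Bayesian regret is optimal up to a constant \cite{BL}. For convex losses the picture is incomplete. Bakhtiari, Lattimore and Szepesv\'ari \cite{BLS} proved the rate $\sqrt n$, up to logarithms, for $d=1$ and for monotone ridge losses, and Li \cite{Li} treated ridge losses without monotonicity. It is also shown in \cite{BLS} that the regret can be linear up to a horizon exponential in $d$. For fixed $d$, however, that lower bound is a constant, so it is compatible with a regret of $C_d\sqrt n$. As far as we know, the following questions have been open for every $d\geq2$.

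(i) Does Thompson sampling achieve the rate $\sqrt n$ up to logarithms, if the constant may depend on the dimension, or even on the prior?

(ii) If not, what is the exact order of its worst-case regret?

(iii) How does the regret depend on the size of the domain or, equivalently, on the Lipschitz constant?

Our approach has a parallel in the work of Ararat and Ma \cite{AM} on set-valued martingales. They study such martingales through support functions. They show that the conditional expectation of a random polytope is spanned by the conditional expectations of its vertices exactly when its normal fan is deterministic. The reason is that the gap between the support function and its value at a vertex is nonnegative, so that its mean vanishes only if the gap itself does. Now a convex loss is the support function of a convex body, and its minimizers are the normals of this body at a distinguished point. The regret in one round is precisely the mean gap at this point. We thus need to measure how far the posterior is from having a deterministic normal cone, and how fast this distance decreases.

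The answer to question (i) is negative. As in the high-dimensional example of \cite{BLS}, we put all minimizers on a sphere, so that the algorithm never samples the interior. We then arrange that each loss is constant on the sphere outside a small cap.

For questions (ii) and (iii), we prove that the worst-case regret for $1$-Lipschitz losses with values in $[0,1]$, on a ball of radius $R\geq1$, is
\[
\min\Big\{n,\ R^{\frac{d-1}{d+3}}\,n^{\frac{d+1}{d+3}}\Big\}
\]
up to constants depending only on $d$ (Theorem~\ref{thm:main}). The upper bound holds on every convex body inside that ball and is the main part of the work. We partition the losses into cells on which the normal cone is nearly deterministic, and we minimize a bounded entropy of the posterior over all such partitions. The minimum is a supermartingale. If the cells are heavy, then each of them is tested often. If they are light, then either the observations are very informative, or parts of many cells can be merged, which contradicts minimality. We make no attempt to optimize the dependence of the constants on $d$.

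Several ingredients have earlier sources. The comparison of regret with information is due to Russo and Van Roy \cite{RVR}. Its use with a quantized parameter appears in \cite{DVR}, and its use with potentials other than Shannon entropy in \cite{LS}. Losses are sorted by dyadic levels in \cite{L20,BLS}. The covering result that we use is of the type proved by Arya, da Fonseca and Mount \cite{AFM}.

Section~\ref{sec:prelim} describes the model and its set-valued form. Section~\ref{sec:cover} contains the convex geometry. Section~\ref{sec:cells} proves the quantitative statement about deterministic normal cones, and Section~\ref{sec:upper} derives the upper bound from it. The matching lower bound is given in Section~\ref{sec:lower}.

\section{Preliminaries on Convex Bandits}\label{sec:prelim}

Throughout, $d\geq2$ and $\alpha:=(d-1)/2$. We write $a\lesssim b$ if $a\leq cb$ for a constant $c$ depending only on $d$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The closed Euclidean ball of radius $r$ about the origin is $\B(r)$. The support function of a set $C$ is $s(u,C):=\sup_{x\in C}\langle u,x\rangle$, and its polar is $C^\circ:=\{u\colon s(u,C)\leq1\}$.

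\subsection{Thompson Sampling}

Fix $R\geq1$ and a compact convex set $K\subseteq\B(R)$ with nonempty interior. Let $\sL$ be the set of convex $1$-Lipschitz functions $f\colon K\to[0,1]$, with the uniform metric. We extend each $f$ to $\R^d$ by $f(y):=\min_{x\in K}(f(x)+|x-y|)$. The extension is convex and $1$-Lipschitz, and it has the same minimum. Put
\[
m_f:=\min f,\qquad g_f:=f-m_f\geq0,
\]
and fix any Borel map $f\mapsto x_f\in K$ with $g_f(x_f)=0$.

The noise is given by a kernel $\nu(\cdot\,|f,x)$ on $\R$ with mean $f(x)$ and variance at most one. The usual examples are Bernoulli observations and additive standard Gaussian noise. The unknown loss $F$ is drawn from a prior $\pi_0$ on $\sL$. In round $t$, the learner plays $X_t\in K$ and observes $Y_t$, whose law given $F$, $X_t$ and the past is $\nu(\cdot\,|F,X_t)$. Let $\cF_t$ be generated by $X_1,Y_1,\ldots,X_t,Y_t$, and let $\pi_t$ be the conditional law of $F$ given $\cF_t$.

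\begin{defn}
\emph{Thompson sampling} plays $X_{t+1}=x_{F'}$, where, given $\cF_t$, the loss $F'$ has law $\pi_t$ and is independent of $F$. Its \emph{Bayesian regret} is $\Reg_n(\pi_0):=\E\sum_{t=1}^n g_F(X_t)$.
\end{defn}

For a probability $\pi$ on $\sL$, we write
\[
\bar f:=\int f\,d\pi,\qquad \bar m:=\int m_f\,d\pi,\qquad a_f:=\bar f(x_f),\qquad r_f:=a_f-m_f,
\]
and $\Delta(\pi):=\int r_f\,d\pi=\int(a_f-\bar m)\,d\pi$. Conditional independence gives
\begin{equation}\label{eq:regret}
\Reg_n(\pi_0)=\sum_{t=0}^{n-1}\E[\Delta(\pi_t)].
\end{equation}

\subsection{The Posterior Mean as a Set-Valued Martingale}

To $f\in\sL$ we associate the compact convex set
\[
\Xi_f:=\{(p,b)\in\B(1)\times[-R,\infty)\colon \langle p,x\rangle+b\leq f(x)\text{ for all }x\in K\}
\]
and the point $\xi_f:=(0,m_f)\in\Xi_f$. Taking a subgradient shows that $f(x)=s((x,1),\Xi_f)$ for $x\in K$. Hence $x$ minimizes $f$ exactly when $(x,1)$ lies in the normal cone of $\Xi_f$ at $\xi_f$. Support functions commute with conditional expectations, so the set-valued martingale $M_t:=\E[\Xi_F|\cF_t]$ satisfies
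\[
\E[g_F(x)|\cF_t]=s((x,1),M_t)-\big\langle(x,1),\E[\xi_F|\cF_t]\big\rangle,\qquad x\in K.
\]
This vanishes if and only if $(x,1)$ is normal to $\Xi_f$ at $\xi_f$ for $\pi_t$-almost every $f$, which is the mechanism behind \cite[Theorem~7.6]{AM}. In Section~\ref{sec:cells} we prove versions of both implications that tolerate an error. We write all proofs in terms of the scalar functions $f$ and $g_f$.

A first use of the nonnegativity of the gap is a decomposition of the regret by scales. For $\sigma>0$, let
\[
G_\sigma(\pi):=\{f\colon 8\sigma<r_f\leq16\sigma,\ a_f-\bar m<2r_f\},\qquad q_\sigma(\pi):=\pi(G_\sigma(\pi)).
\]

\begin{lem}\label{lem:scales}
For every $\pi$, we have $a_f\geq\bar m$ for all $f$, and $\Delta(\pi)\leq32\sum_\sigma\sigma q_\sigma(\pi)$, where $\sigma$ runs over $2^{-4},2^{-5},\ldots$
\end{lem}

{\it Proof}: The first claim holds because $\bar f-\bar m=\int g_f\,d\pi\geq0$. It implies that
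\[
r_f\leq\tfrac12(a_f-\bar m)+r_f{\bf 1}_{\{a_f-\bar m<2r_f\}}.
\]
Integrating gives $\Delta(\pi)\leq2\int r_f{\bf 1}_{\{a_f-\bar m<2r_f\}}\,d\pi$. On the set in the indicator we have $0<r_f\leq1$, so the sets $G_\sigma(\pi)$ partition it.
\qed

\section{Coverings of Convex Sets and Random Polytopes}\label{sec:cover}

This section explains where the exponent $\alpha$ comes from. The \emph{core} of a parallelotope is its image under the homothety of ratio $1/2$ about its center. The first lemma is a fixed-dimensional version of the economical coverings of \cite{AFM}. The use of Macbeath regions and volume products also comes from that line of work. We include a short proof.

\begin{lem}\label{lem:cover}
Let $C\subseteq\B(R)$ be nonempty, compact and convex, and let $0<\delta\leq R$. Then $C$ is covered by the cores of $\lesssim(R/\delta)^\alpha$ parallelotopes contained in $L:=C+\B(\delta)$.
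\end{lem}

{\it Proof}: For $x\in C$, define
\[
W_x:=(L-x)\cap(x-L),\qquad P_x:=(L-x)^\circ,\qquad V_x:=\{u\colon u-\tfrac1{2d}P_x\subseteq P_x\}.
\]
Since $0\in P_x$, we have $V_x\subseteq P_x$.

{\it Step 1.} Let $b$ be the centroid of $P_x$ and $P':=P_x-b$. The classical inclusion $-P'\subseteq dP'$ gives $V_x\supseteq(1+\frac1{2d})b+\frac12P'$. It also gives
\[
W_x^\circ=\co(P_x\cup-P_x)\subseteq P_x-P_x\subseteq(d+1)P'.
\]
John's theorem, applied to the symmetric body $W_x$, yields $\vol(W_x)\vol(W_x^\circ)\gtrsim1$. Therefore,
\begin{equation}\label{eq:mahler}
\vol(W_x)\vol(V_x)\gtrsim1.
\end{equation}

{\it Step 2.} Call $x,y\in C$ \emph{neighbors} if both $x+\frac1{4d}(x-y)$ and $y+\frac1{4d}(y-x)$ belong to $L$. We claim that $x,y$ are neighbors whenever $x+\frac12W_x$ meets $y+\frac12W_y$, and whenever $V_x$ meets $V_y$. By symmetry, it suffices to check that $x+\frac1{4d}(x-y)\in L$.

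In the first case, write $x+a/2=y+a'/2$ with $a\in W_x$ and $a'\in W_y$. The points $x-a$ and $y+a'$ lie in $L$, and their midpoint is $x+\frac12(x-y)$. The claim follows by convexity. In the second case, let $u\in V_x\cap V_y$. For every $v\in P_x$, we have $\langle u-\frac1{2d}v,y-x\rangle\leq1$. Also $\langle u,x-y\rangle\leq1$, because $u\in P_y$. Adding gives $\langle v,x-y\rangle\leq4d$, so $\frac1{4d}(x-y)\in P_x^\circ=L-x$.

{\it Step 3.} Let $Z\subseteq C$ be a finite set in which no two distinct points are neighbors. The distance $\dep(\cdot)$ to the boundary of $L$ is concave on $L$ and is at least $\delta$ on $C$. Put $Z_\rho:=\{x\in Z\colon\rho\leq\dep(x)<2\rho\}$.

For $x\in Z_\rho$, concavity and the symmetry of $W_x$ give $\dep\leq4\rho$ on $x+W_x$. The part of $L$ on which $\dep\leq4\rho$ has volume at most $4\rho$ times the surface area of $L$, which is $\lesssim\rho R^{d-1}$ in total. Moreover, $V_x\subseteq P_x\subseteq\B(1/\rho)$. By \eqref{eq:mahler}, the Cauchy--Schwarz inequality and the disjointness from Step~2,
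\[
\#Z_\rho\lesssim\Big(\sum_{x\in Z_\rho}\vol(W_x)\Big)^{1/2}\Big(\sum_{x\in Z_\rho}\vol(V_x)\Big)^{1/2}\lesssim(\rho R^{d-1}\rho^{-d})^{1/2}=(R/\rho)^\alpha.
\]
Since $\alpha>0$, summing over $\rho=\delta,2\delta,4\delta,\ldots$ gives $\#Z\lesssim(R/\delta)^\alpha$.

{\it Step 4.} Take $Z$ maximal, so that each point of $C$ is a neighbor of some $x\in Z$. Fix $x\in Z$ and let $\tau:=1/(4d+1)$. A neighbor $y$ of $x$ lies in $x+4dW_x$. It can also be written as $(1-\tau)z+\tau x$ with $z\in L$, so $y+\tau W_x\subseteq L$. Auerbach's lemma provides a parallelotope $\Pi$, centered at the origin, with $\Pi\subseteq\tau W_x\subseteq d\,\Pi$. The neighbors of $x$ lie in $x+4d^2\tau^{-1}\Pi$. Hence they are covered by $\lesssim1$ sets $y+\frac12\Pi$ whose centers $y$ are themselves neighbors of $x$. The parallelotopes $y+\Pi$ have the required properties.
\qed

\medskip
For an integer $l\geq2$, the \emph{$l$-boxes} of a parallelotope are the $l^d$ congruent closed parallelotopes obtained by dividing each edge of its core into $l$ equal parts.

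\begin{lem}\label{lem:osc}
Let $g\geq0$ be convex on a parallelotope $S$. If $x,y$ lie in the same $l$-box of $S$, then $g(y)\leq g(x)+\frac2l\max_Sg$. Moreover, $\max_Sg$ is at most the sum of the values of $g$ at the $2^d$ vertices of $S$.
\end{lem}

{\it Proof}: We may take $S=[-1,1]^d$. Then $z:=x+\frac l2(y-x)\in S$ and $y=(1-\frac2l)x+\frac2lz$, which proves the first claim. The second holds because the maximum is attained at a vertex.
\qed

\medskip
Next, we show that a random polytope nearly contains a fresh sample point, whatever the underlying law. The exchangeability argument goes back to Efron \cite{E}.

\begin{lem}\label{lem:hull}
There is $c_0=c_0(d)\geq1$ such that, for $N\geq1$, $0<\delta\leq R$ and i.i.d.\ points $Z_0,\ldots,Z_N$ in $\B(R)$,
\[
\mathbb{P}\big\{\dist(Z_0,\co\{Z_1,\ldots,Z_N\})>\delta\big\}\leq\frac{c_0(R/\delta)^\alpha}{N+1}.
\]
\end{lem}

{\it Proof}: Fix points $z_0,\ldots,z_N\in\B(R)$. Call $i$ \emph{isolated} if $z_i$ is at distance more than $\delta$ from the convex hull of the other points. By exchangeability, it suffices to show that there are $\lesssim(R/\delta)^\alpha$ isolated indices.

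Apply Lemma~\ref{lem:cover} to $C:=\co\{z_0,\ldots,z_N\}$ with $\delta/2$ in place of $\delta$. If $i$ is isolated, there is a unit vector $u$ with $\langle u,z_i-z_j\rangle>\delta$ for all $j\neq i$. The affine function $\psi(y):=\langle u,z_i-y\rangle+\delta/2$ is nonnegative on $C+\B(\delta/2)$, and $\psi(z_j)>3\psi(z_i)$ for $j\neq i$. If an affine function is nonnegative on a parallelotope, then its values on the core lie between $1/2$ and $3/2$ times its value at the center. Thus a core that contains $z_i$ contains no other $z_j$. There are therefore at most as many isolated indices as cores.
\qed

\section{Nearly Deterministic Normal Cones}\label{sec:cells}

Fix a scale $\sigma\in(0,1]$ and put
\[
k:=(R/\sigma)^\alpha.
\]

\subsection{Blocks and Admissible Partitions}

Divide $K$ into finitely many Borel sets of diameter at most $\sigma/4$, called \emph{tiles}.

\begin{defn}
A \emph{block} is a set of the form
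\[
H(E,b):=\{f\in\sL\colon x_f\in E,\ m_f\geq b,\ f\leq b+\sigma\text{ on }E\},
\]
where $E$ is a union of tiles and $b\in[0,1]$ is an integer multiple of $\sigma/4$. A partition $\cA$ of $\sL$ is \emph{admissible} if each of its members, called \emph{cells}, belongs to the algebra generated by the blocks and is contained in a block.
\end{defn}

For all losses $f$ in $H(E,b)$, the vectors $(x,1)$ with $x\in E$ are normal to $\Xi_f$ at $\xi_f$ up to the error $\sigma$. There are finitely many blocks. They cover $\sL$, as one sees by taking for $E$ the tile of $x_f$ and rounding $m_f$ down. Hence the atoms of their algebra form an admissible partition, and the number of admissible partitions is finite.

Let $\cA$ be admissible and let $\pi$ be a probability on $\sL$. We denote the cell of $f$ by $A(f)$. If $\pi(A)>0$, then $f_A$, $m_A$ and $g_A=f_A-m_A$ denote the means of $f$, $m_f$ and $g_f$ under $\pi(\cdot\,|A)$. The function $g_A$ is nonnegative, convex and $1$-Lipschitz on $\R^d$. Common approximate normals survive conditional expectation:

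\begin{lem}\label{lem:cell}
If $A$ is a cell with $\pi(A)>0$ and $f\in A$, then $g_A(x_f)\leq\sigma$ and $|m_A-m_f|\leq\sigma$.
\end{lem}

{\it Proof}: If $A\subseteq H(E,b)$, then $b\leq m_{f'}\leq f'(x_f)\leq b+\sigma$ for all $f'\in A$. Average over $f'$.
\qed

\subsection{Existence of a Heavy Block}

We turn to the converse direction, in which bounds on the conditional expectations $g_A$ produce many individual losses with common approximate normals. The number $\iota$ below will later bound from below the probability that the minimizer of one sampled loss is informative about the cell of another.

\begin{prop}\label{prop:block}
Let $\kappa\in(0,1]$ and let $G\subseteq\sL$ be a nonempty Borel set such that

(a) every cell $A$ that meets $G$ satisfies $\pi(A\cap G)\geq\kappa\pi(A)>0$;

(b) the numbers $m_f$, $f\in G$, lie in an interval of length $10\sigma$.

\noindent Put $Q:=\pi(\cdot\,|G)$ and
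\[
\iota:=(Q\otimes Q)\big\{(f,f')\in G^2\colon g_{A(f)}(x_{f'})\leq2\sigma\ \text{ or }\ g_{A(f)}(x_{f'})>20\sigma\big\}.
\]
Then the following hold.

(i) $\iota\geq\sum_{A\in\cA}Q(A)^2$.

(ii) $k\iota\gtrsim1$.

(iii) Some block $H$ satisfies $Q(H)\gtrsim k^{-1}\big(\kappa/(k\iota)\big)^{9d}$.
\end{prop}

{\it Proof}: Part (i) follows from Lemma~\ref{lem:cell}. In particular, $\iota>0$. Define
\[
T:=\max\{1,k\iota\},\qquad \delta:=\min\{1,\sigma(16c_0T)^{1/\alpha}\}.
\]
Since $1/\alpha\leq2$ and $d/\alpha\leq4$, we have
\begin{equation}\label{eq:delta}
1\leq\delta/\sigma\lesssim T^2,\qquad(\delta/\sigma)^d\lesssim T^4.
\end{equation}

{\it Step 1.} We find a compact convex set $C\subseteq K$ and a Borel set $D\subseteq G$ with $Q(D)\geq1/2$ such that
\begin{equation}\label{eq:D}
x_f\in C\quad\text{and}\quad g_{A(f)}\leq22\delta\text{ on }C+\B(\delta),\qquad f\in D.
\end{equation}
If $\delta=1$, we take $C=K$ and $D=G$, since the losses have values in $[0,1]$ on $K$.

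Suppose that $\delta<1$. Then $1<(R/\delta)^\alpha=k/(16c_0T)\leq1/(16c_0\iota)$, so $N:=\lfloor1/(4\iota)\rfloor\geq1$. Draw $f_0,\ldots,f_N$ independently from $Q$ and let $C':=\co\{x_{f_1},\ldots,x_{f_N}\}$. By Lemma~\ref{lem:hull}, the event $\dist(x_{f_0},C')>\delta$ has probability at most $1/4$. The event that $g_{A(f_0)}(x_{f_i})>20\sigma$ for some $i\geq1$ has probability at most $N\iota\leq1/4$. By Fubini's theorem, we can fix $f_1,\ldots,f_N$ so that the set $D$ of those $f_0\in G$ for which neither event occurs has $Q(D)\geq1/2$. Put $C:=K\cap(C'+\B(\delta))$. For $f\in D$, convexity gives $g_{A(f)}\leq20\sigma$ on $C'$, and the Lipschitz property gives \eqref{eq:D}.

{\it Step 2.} Cover $C$ as in Lemma~\ref{lem:cover}, and list the $l$-boxes of all the parallelotopes, where $l:=\lceil44\delta/\sigma\rceil$. By \eqref{eq:delta}, their number $J$ satisfies
\begin{equation}\label{eq:J}
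J\lesssim(R/\delta)^\alpha l^d\lesssim kT^4.
\end{equation}
Partition $D$ into $D_1,\ldots,D_J$ according to the first box that contains $x_f$. Let $U_j\supseteq D_j$ be the union of the cells that meet $D_j$.

Let $A\subseteq U_j$ be a cell and $f'\in D_j$. Choose $f\in A\cap D_j$. Lemma~\ref{lem:osc}, Lemma~\ref{lem:cell} and \eqref{eq:D} give
\[
g_A(x_{f'})\leq g_A(x_f)+\frac{44\delta}{l}\leq2\sigma.
\]
The sets $U_j\times D_j$ are disjoint, so $\iota\geq\sum_jQ(U_j)Q(D_j)$. The sets $D_j$ with $Q(D_j)\geq1/(4J)$ have total mass at least $1/4$. Hence one of them satisfies
\begin{equation}\label{eq:j}
\frac1{4J}\leq Q(D_j)\leq Q(U_j)\leq4\iota.
\end{equation}
If $T=1$, then \eqref{eq:J} and \eqref{eq:j} give $k\iota\gtrsim1$. If $T>1$, then $k\iota>1$. This proves (ii), and it shows that $T\lesssim k\iota$.

{\it Step 3.} We now pass from conditional expectations to individual losses. Fix $j$ as in \eqref{eq:j}, and let $S$ be the parallelotope from which the $j$th box was cut. Let $v$ be a vertex of $S$. Since every gap $g_f$ is nonnegative, \eqref{eq:D} and (a) give
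\[
\int_{D_j}g_f(v)\,Q(df)\leq\frac1{\pi(G)}\sum_{A\subseteq U_j}\pi(A)g_A(v)\leq\frac{22\delta}\kappa\,Q(U_j).
\]
Sum over the vertices and use Lemma~\ref{lem:osc} with \eqref{eq:delta}, \eqref{eq:J} and \eqref{eq:j}. We find that the mean of $\max_Sg_f$ under $Q(\cdot\,|D_j)$ is
\[
\lesssim\frac{\delta J\iota}\kappa\lesssim\frac{\sigma T^7}\kappa.
\]
By Markov's inequality, there are $\Lambda\lesssim\sigma T^7/\kappa$ and $D'\subseteq D_j$ with $Q(D')\geq1/(8J)$ such that $\max_Sg_f\leq\Lambda$ for all $f\in D'$.

{\it Step 4.} Let $l':=2+\lceil8\Lambda/\sigma\rceil\lesssim T^7/\kappa$. Classify $f\in D'$ by the first $l'$-box $E'$ of $S$ that contains $x_f$ and by the number $b:=\frac\sigma4\lfloor4m_f/\sigma\rfloor$. By (b), there are at most $41(l')^d$ classes. The heaviest class therefore has $Q$-mass
\[
\gtrsim\frac1J\Big(\frac\kappa{T^7}\Big)^d\gtrsim\frac1k\Big(\frac\kappa T\Big)^{9d}\gtrsim\frac1k\Big(\frac\kappa{k\iota}\Big)^{9d},
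\]
where we used $7d+4\leq9d$. Let $f$ be in this class. Since $g_f(x_f)=0$, Lemma~\ref{lem:osc} gives $g_f\leq2\Lambda/l'\leq\sigma/4$ on $E'$. If $E$ is the union of the tiles that meet $E'$, then $x_f\in E$ and $f\leq m_f+\sigma/2\leq b+\sigma$ on $E$. The class is thus contained in $H(E,b)$, which proves (iii).
\qed

\section{A Supermartingale and the Upper Bound}\label{sec:upper}

We keep $\sigma$ and $k$ fixed until Theorem~\ref{thm:upper}. Shannon entropy would cost a logarithm. We use instead a bounded entropy that is most sensitive to cells of mass about $1/k$.

\subsection{Optimal Partitions}

Let $\gamma:=1/(432d)$. For $p\geq0$, write $y=(kp)^\gamma$ and define
\[
\phi(p):=\frac p{1+y},\qquad w(p):=\frac y{(1+y)^2}.
\]
For $p>0$, differentiation gives
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi'(p)&=\frac{1+(1-\gamma)y}{(1+y)^2}\geq\frac1{1+2y},\\
-p\phi''(p)&=\gamma y\,\frac{1+\gamma+(1-\gamma)y}{(1+y)^3}\geq\frac\gamma2\,w(p).
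\end{aligned}
\end{equation}
In particular, $\phi$ is concave. Since $1/w=y+2+1/y$, we also have
\begin{equation}\label{eq:w}
w(1/k)=\tfrac14,\qquad w(pz)\geq w(p)\min\{z^\gamma,z^{-\gamma}\},\quad z>0.
\end{equation}
Define
\[
\Psi_\sigma(\pi):=\min_{\cA\text{ admissible}}\ \sum_{A\in\cA}\phi(\pi(A))\in[0,1].
\]
Let $\cA(\pi)$ be the first minimizer in a fixed enumeration of the admissible partitions. The next lemma says that its light cells cannot hide a heavy block.

\begin{lem}\label{lem:merge}
Let $p>0$ and let $H$ be a block. Let $U$ be the intersection of $H$ with the union of all $A\in\cA(\pi)$ such that $\pi(A)\leq p$. Then $\pi(U)\leq2^{1/\gamma}p$.
\end{lem}

{\it Proof}: We may assume that $u:=\pi(U)>0$. Replace each cell $A$ by $A\setminus U$ and add the cell $U$. The new partition is admissible. If $\pi(A)\leq p$, concavity gives $\phi(\pi(A))-\phi(\pi(A\setminus U))\geq\phi'(p)\pi(A\cap U)$. The other cells do not change. Minimality therefore implies $\phi(u)\geq u\phi'(p)$. By \eqref{eq:phi}, this gives $(ku)^\gamma\leq2(kp)^\gamma$.
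\qed

\subsection{The Supermartingale Property}

We measure the information gained in one round by
\[
I_\sigma(\pi):=\sum_{A\in\cA(\pi),\ \pi(A)>0}\pi(A)\,w(\pi(A))\int\big(f_A(x_{f'})-\bar f(x_{f'})\big)^2\,\pi(df').
\]

\begin{prop}\label{prop:super}
Under Thompson sampling,
\[
\E[\Psi_\sigma(\pi_{t+1})|\cF_t]\leq\Psi_\sigma(\pi_t)-\frac\gamma{32}I_\sigma(\pi_t).
\]
Consequently, $\sum_{t\geq0}\E[I_\sigma(\pi_t)]\leq32/\gamma$.
\end{prop}

{\it Proof}: We work conditionally on $\cF_t$ and write $\pi=\pi_t$, $X=X_{t+1}$, $Y=Y_{t+1}$. Let $A\in\cA(\pi)$ have mass $p>0$, and put $Z:=\pi_{t+1}(A)/p$. The variables $F$ and $X$ are independent, and $pZ$ is the conditional probability of $\{F\in A\}$ given $(X,Y)$. Hence
\[
\E[Z|X]=1,\qquad\E[Y(Z-1)|X]=f_A(X)-\bar f(X),\qquad\E[Y^2(Z+1)|X]\leq4.
\]
The last bound holds because each law $\nu(\cdot\,|f,x)$ has second moment at most $2$. Writing $Z-1=(\sqrt Z+1)(\sqrt Z-1)$ and using the Cauchy--Schwarz inequality, we get
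\begin{equation}\label{eq:hell}
\E\big[(f_A(X)-\bar f(X))^2\big]\leq8\,\E\big[(\sqrt Z-1)^2\big].
\end{equation}

Let $\beta(z):=\phi(p)+p\phi'(p)(z-1)-\phi(pz)$, so that $\beta(1)=\beta'(1)=0$. By \eqref{eq:phi} and \eqref{eq:w},
\[
\beta''(z)\geq\frac\gamma2\,p\,\frac{w(pz)}z\geq\frac\gamma2\,p\,w(p)\min\{1,z^{-3/2}\}.
\]
Integrating twice gives $\beta(z)\geq\frac\gamma4pw(p)(1-z)^2$ for $0\leq z\leq1$, and $\beta(z)\geq\gamma pw(p)(\sqrt z-1)^2$ for $z\geq1$. In both cases $\beta(z)\geq\frac\gamma4pw(p)(\sqrt z-1)^2$. With \eqref{eq:hell}, this yields
\[
\phi(p)-\E[\phi(\pi_{t+1}(A))]=\E[\beta(Z)]\geq\frac\gamma{32}\,p\,w(p)\,\E\big[(f_A(X)-\bar f(X))^2\big].
\]
Cells of mass zero keep mass zero almost surely, and $\Psi_\sigma(\pi_{t+1})\leq\sum_{A\in\cA(\pi)}\phi(\pi_{t+1}(A))$. Summing over $A$ proves the first claim. The second follows because $0\leq\Psi_\sigma\leq1$.
\qed

\subsection{Regret vs.\ Information}

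We now show that regret at scale $\sigma$ forces this supermartingale to decrease.

\begin{prop}\label{prop:ratio}
For every probability $\pi$ on $\sL$, we have $I_\sigma(\pi)\gtrsim k^{-1}\sigma^2q_\sigma(\pi)^{9/4}$.
\end{prop}

{\it Proof}: We may assume that $q:=q_\sigma(\pi)>0$. All cells below belong to $\cA(\pi)$.

{\it Step 1.} By Lemma~\ref{lem:scales}, we have $\bar m\leq a_f<\bar m+32\sigma$ on $G_\sigma(\pi)$. Hence there are a number $\theta$ and a set $G_0\subseteq G_\sigma(\pi)$ with $\pi(G_0)\geq q/16$ such that
\begin{equation}\label{eq:levels}
\theta\leq a_f<\theta+2\sigma,\qquad\theta-16\sigma\leq m_f<\theta-6\sigma,\qquad f\in G_0.
\end{equation}
The bounds on $m_f$ follow from those on $a_f$ and $r_f$.

Let $\kappa:=q/32$. Remove from $G_0$ all cells with $\pi(A\cap G_0)\leq\kappa\pi(A)$. A mass of at least $q/32$ remains. Group the remaining cells by the integer $j$ for which
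\[
2^{j-1}<k\pi(A)\leq2^j.
\]
Since $\sum_{j\in\mathbb{Z}}2^{-\gamma|j|}\lesssim1$, there is a $j$ such that the part $G$ of $G_0$ lying in the $j$th group satisfies
\begin{equation}\label{eq:G}
\pi(G)\gtrsim qh^{-\gamma},\qquad h:=2^{|j|}.
\end{equation}
The set $G$ satisfies (a) and (b) of Proposition~\ref{prop:block}. Let $Q$ and $\iota$ be as defined there.

{\it Step 2.} Let $f,f'\in G$ and $A=A(f)$. By Lemma~\ref{lem:cell} and \eqref{eq:levels}, we have $\theta-17\sigma\leq m_A\leq\theta-5\sigma$. If $g_A(x_{f'})\leq2\sigma$, then $f_A(x_{f'})\leq\theta-3\sigma$. If $g_A(x_{f'})>20\sigma$, then $f_A(x_{f'})>\theta+3\sigma$. In either case $|f_A(x_{f'})-\bar f(x_{f'})|\geq\sigma$, because $\bar f(x_{f'})=a_{f'}$. Moreover, $w(\pi(A))\gtrsim h^{-\gamma}$ by \eqref{eq:w}. It follows that
\[
I_\sigma(\pi)\gtrsim h^{-\gamma}\sigma^2\pi(G)^2\iota\gtrsim h^{-3\gamma}\sigma^2q^2\iota.
\]
It remains to prove that
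\begin{equation}\label{eq:goal}
k\iota\gtrsim q^{1/4}h^{3\gamma}.
\end{equation}

{\it Step 3.} Suppose that $j\geq0$. At most $2k/h$ cells meet $G$. Proposition~\ref{prop:block}(i) and the Cauchy--Schwarz inequality give $\iota\geq h/(2k)$, which implies \eqref{eq:goal}.

Suppose that $j<0$. Every cell that meets $G$ has mass at most $1/(kh)$. Let $H$ be the block from Proposition~\ref{prop:block}(iii). By \eqref{eq:G} and Lemma~\ref{lem:merge},
\[
qh^{-\gamma}\,\frac1k\Big(\frac q{k\iota}\Big)^{9d}\lesssim\pi(G)Q(H)=\pi(G\cap H)\lesssim\frac1{kh}.
\]
Thus $(k\iota)^{9d}\gtrsim q^{9d+1}h^{1-\gamma}$, and so $k\iota\gtrsim q^2h^{1/(18d)}$. Combining this with Proposition~\ref{prop:block}(ii), we obtain
\[
k\iota=(k\iota)^{7/8}(k\iota)^{1/8}\gtrsim q^{1/4}h^{1/(144d)}.
\]
This is \eqref{eq:goal}, since $3\gamma=1/(144d)$.
\qed

\medskip
Summing over the scales gives the main result of this section.

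\begin{thm}\label{thm:upper}
Let $R\geq1$ and let $K\subseteq\B(R)$ be a convex body. For every prior $\pi_0$ on $\sL$, every Borel choice of minimizers, every noise kernel of variance at most one and every $n\geq1$,
\[
\Reg_n(\pi_0)\lesssim R^{\frac{d-1}{d+3}}\,n^{\frac{d+1}{d+3}}.
\]
\end{thm}

{\it Proof}: Let $\varepsilon:=(R^\alpha/n)^{1/(\alpha+2)}$, so that the right-hand side equals $n\varepsilon$. Put $\bar q_\sigma:=\frac1n\sum_{t=0}^{n-1}\E[q_\sigma(\pi_t)]\leq1$. Jensen's inequality and Propositions~\ref{prop:super} and~\ref{prop:ratio} give
\[
\bar q_\sigma^{\,9/4}\lesssim\frac{(R/\sigma)^\alpha}{n\sigma^2}=\Big(\frac\varepsilon\sigma\Big)^{\alpha+2}.
\]
Since $\alpha+2\geq5/2$, we get $\bar q_\sigma\lesssim(\varepsilon/\sigma)^{10/9}$ for $\sigma\geq\varepsilon$. By \eqref{eq:regret} and Lemma~\ref{lem:scales}, with all sums over dyadic $\sigma\leq1/16$,
\[
\frac{\Reg_n(\pi_0)}n\leq32\sum_\sigma\sigma\bar q_\sigma\lesssim\sum_{\sigma<\varepsilon}\sigma+\varepsilon\sum_{\sigma\geq\varepsilon}\Big(\frac\varepsilon\sigma\Big)^{1/9}\lesssim\varepsilon.
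\]
\qed

\section{Losses with Minimizers on a Sphere}\label{sec:lower}

In this section, the observations are Bernoulli or have additive standard Gaussian noise. We construct priors for which Theorem~\ref{thm:upper} is sharp.

\subsection{The Construction}

After a translation, we may assume that $\B(\rho)\subseteq K$ for some $\rho>0$. Choose $\lambda\in(0,1]$ with $\lambda\dist(x,\B(\rho))\leq1/2$ on $K$. For a horizon $N\geq1$, put
\[
\varepsilon=\varepsilon_N:=c\min\Big\{1,\ \lambda\rho,\ \big((\lambda\rho)^\alpha/N\big)^{1/(\alpha+2)}\Big\},\qquad\tau:=\frac\varepsilon{\lambda\rho}\leq c,
\]
where $c=c(d)\in(0,1/4]$ will be chosen below. For a unit vector $u$, let $O_u$ be the set of unit vectors $v$ with $\langle u,v\rangle\leq1-\tau$, and define
\[
f_u(x):=\frac12+\max\Big\{\frac\varepsilon{2\rho}|x-\rho u|-\varepsilon,\ \lambda\big(s(x,O_u)-\rho\big)\Big\},\qquad x\in K.
\]
This function is convex and $\lambda$-Lipschitz. It is at least $1/2-\varepsilon$ everywhere and at most $1/2$ on $\B(\rho)$, so $f_u\in\sL$. Since $s(\rho u,O_u)\leq\rho(1-\tau)$, and $s(\rho v,O_u)=\rho$ for $v\in O_u$, we have
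\begin{equation}\label{eq:values}
f_u(\rho u)=\tfrac12-\varepsilon,\qquad f_u(\rho v)=\tfrac12\quad\text{for }v\in O_u.
\end{equation}
The first term of the maximum shows that $\rho u$ is the only minimizer. Let $\pi^{(N)}$ be the law of $f_u$ when $u$ is uniform on the unit sphere.

The proof of the next lemma is the standard change of measure from \cite{ACFS}.

\begin{lem}\label{lem:lower}
Let $c$ be small enough and $n\leq N$. Under the prior $\pi^{(N)}$, every strategy that plays only on the sphere $\{|x|=\rho\}$ has Bayesian regret at least $n\varepsilon_N/2$ after $n$ rounds.
\end{lem}

{\it Proof}: Let $T_u$ be the number of rounds $t\leq n$ with $X_t\notin\rho O_u$. Write $\E_u$ for the expectation under the loss $f_u$, and $\E_0$ for that under the constant loss $1/2$. By \eqref{eq:values}, the regret under $f_u$ is at least $\varepsilon(n-\E_u[T_u])$.

The two losses agree on $\rho O_u$ and differ by at most $\varepsilon\leq1/4$ elsewhere on the sphere. For either noise model, the chain rule shows that the relative entropy of the law of the history under $\E_0$, with respect to its law under $\E_u$, is at most $4\varepsilon^2\E_0[T_u]$. Pinsker's inequality gives
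\[
\E_u[T_u]\leq\E_0[T_u]+n\sqrt{2\varepsilon^2\E_0[T_u]}.
\]
The average of $\E_0[T_u]$ over $u$ is $n\eta$, where $\eta\lesssim\tau^\alpha$ is the normalized area of a cap of height $\tau$. By Jensen's inequality, the average of $\E_u[T_u]$ is at most $n(\eta+\sqrt{2\varepsilon^2n\eta})$. Our choice of $\varepsilon$ gives $\eta\lesssim c^\alpha$ and $\varepsilon^2n\eta\lesssim c^{\alpha+2}$. For small $c$, this average is at most $n/2$.
\qed

\subsection{The Exact Order of the Regret}

We can now answer the three questions of the introduction.

\begin{thm}\label{thm:main}
Let $d\geq2$, and let the noise be Bernoulli or standard Gaussian.

(i) If $K=\B(R)$ with $R\geq1$, then, for all $n\geq1$,
\[
\sup_{\pi_0}\Reg_n(\pi_0)\asymp\min\Big\{n,\ R^{\frac{d-1}{d+3}}\,n^{\frac{d+1}{d+3}}\Big\}.
\]

(ii) For every convex body $K\subseteq\R^d$ with nonempty interior, there are $c_K,C_K>0$ such that, for all $n\geq1$,
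\[
c_K\,n^{\frac{d+1}{d+3}}\leq\sup_{\pi_0}\Reg_n(\pi_0)\leq C_K\,n^{\frac{d+1}{d+3}}.
\]

(iii) For every such $K$, there are a single prior $\pi^\ast$ and a constant $c_K'>0$ such that, for all $n\geq1$,
\[
\Reg_n(\pi^\ast)\geq c_K'\,\frac{n^{(d+1)/(d+3)}}{\log^2(n+1)}.
\]
\end{thm}

{\it Proof}: The upper bounds follow from Theorem~\ref{thm:upper} and the trivial bound $\Reg_n\leq n$.

Consider a prior that is a mixture of the priors $\pi^{(N)}$. All likelihoods on the sphere $\{|x|=\rho\}$ are positive, so Bayes' formula defines Thompson sampling after every history of plays on that sphere. All minimizers lie on the sphere, so Lemma~\ref{lem:lower} applies to this strategy. In particular, $\Reg_n(\pi^{(n)})\geq n\varepsilon_n/2$. Taking $\rho=R$ and $\lambda=1$ proves (i). Taking any admissible $\rho$ and $\lambda$ proves (ii).

For (iii), let $\pi^\ast:=\sum_{j\geq1}\frac1{j(j+1)}\pi^{(2^j)}$. Given $n$, choose $j$ with $2^{j-1}\leq n<2^j$. The regret is nonnegative under every loss. Lemma~\ref{lem:lower}, applied to Thompson sampling for $\pi^\ast$ and to the $j$th component, therefore gives
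\[
\Reg_n(\pi^\ast)\geq\frac{n\varepsilon_{2^j}}{2j(j+1)}\geq\frac{n\varepsilon_{2n}}{2j(j+1)},
\]
which proves (iii).
\qed

\begin{eg}
Let $d=2$. On the unit disc, the worst-case regret of Thompson sampling is of order $n^{3/5}$, whereas other strategies achieve $\sqrt n$ up to logarithms \cite{BE,L20}. On the disc of radius $R$, the order is $\min\{n,R^{1/5}n^{3/5}\}$, which equals $n$ for $R=n^2$. Rescaling this disc gives, for each $n$, a prior on convex functions from the unit disc to $[0,1]$ under which the regret is at least a fixed multiple of $n$. Without a Lipschitz bound, Thompson sampling therefore has no sublinear guarantee that is uniform over priors, even in the plane.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AM} \c{C}.~Ararat and J.~Ma. Path-regularity and martingale properties of set-valued stochastic integrals. arXiv:2308.13110, 2023.

\bibitem{AFM} S.~Arya, G.~D.~da Fonseca and D.~M.~Mount. Economical convex coverings and applications. In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2023.

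\bibitem{ACFS} P.~Auer, N.~Cesa-Bianchi, Y.~Freund and R.~E.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32:48--77, 2002.

\bibitem{BLS} A.~Bakhtiari, T.~Lattimore and Cs.~Szepesv\'ari. Thompson sampling for bandit convex optimisation. In \emph{Conference on Learning Theory}, 2025.

\bibitem{BDKP} S.~Bubeck, O.~Dekel, T.~Koren and Y.~Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. In \emph{Conference on Learning Theory}, 2015.

\bibitem{BE} S.~Bubeck and R.~Eldan. Multi-scale exploration of convex functions and bandit convex optimization. In \emph{Conference on Learning Theory}, 2016.

\bibitem{BL} S.~Bubeck and C.-Y.~Liu. Prior-free and prior-dependent regret bounds for Thompson sampling. In \emph{Advances in Neural Information Processing Systems}, 2013.

\bibitem{DVR} S.~Dong and B.~Van Roy. An information-theoretic analysis for Thompson sampling with many actions. In \emph{Advances in Neural Information Processing Systems}, 2018.

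\bibitem{E} B.~Efron. The convex hull of a random set of points. \emph{Biometrika}, 52:331--343, 1965.

\bibitem{L20} T.~Lattimore. Improved regret for zeroth-order adversarial bandit convex optimisation. \emph{Mathematical Statistics and Learning}, 2:311--334, 2020.

\bibitem{Lbook} T.~Lattimore. \emph{Bandit Convex Optimisation}. arXiv:2402.06535, 2024.

\bibitem{LS} T.~Lattimore and Cs.~Szepesv\'ari. An information-theoretic approach to minimax regret in partial monitoring. In \emph{Conference on Learning Theory}, 2019.

\bibitem{Li} X.~Li. Thompson sampling for non-monotone convex ridge bandits: monotonicity is not needed for polynomial regret. arXiv:2609.10981, 2026.

\bibitem{RVR} D.~Russo and B.~Van Roy. An information-theoretic analysis of Thompson sampling. \emph{Journal of Machine Learning Research}, 17(68):1--30, 2016.

\bibitem{T} W.~R.~Thompson. On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. \emph{Biometrika}, 25:285--294, 1933.

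\end{thebibliography}

\end{document}
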